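# QUORUM: Large-Scale Nonlinear Inference with Unknown Covariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Model-X knockoffs control the false discovery rate (FDR) for arbitrary responses, at the price of knowing the covariate distribution. We show that for Gaussian covariates, the covariance matrix need be neither known nor estimable. Our procedure, QUORUM, controls the FDR in finite samples of any dimension and without data splitting. The guarantee holds for every nonsingular covariance matrix, every response model with at most $k$ relevant features, and every test statistic. A bound on the degree of the unknown graph can replace the bound $k$. In general nonlinear models, the power is close to one once the importance of the relevant features exceeds the prediction error of the learner plus a multiple of $k(\log p)/n$. For $s$ effects with a linear component and $k\le p^\gamma$, $\gamma<1/2$, we determine the detection boundary
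$$\max\Big\{\sqrt{2n^{-1}\log(p/s)},\ \ \frac{k\log p}{n\sqrt s}\Big\},$$
where the first constant is sharp for independent covariates. The cost of the unknown covariance is thus shared among the discoveries. Over a wide range of parameters our procedures have asymptotic power one, while every valid p-value is powerless and every knockoff filter with fair null signs has power at most one half.

*Running title*: QUORUM

*Key words*: Power; Reproducibility; High-dimensional nonlinear models; Unknown covariance; Finite-sample FDR control; Rotation tests; Detection boundary

## 1 Introduction

A feature selection method should find most of the relevant covariates while keeping the FDR [3] below a target level. Both goals are hard to reach when the dimensionality $p$ exceeds the sample size $n$ and the form of the regression is unknown. Model-X knockoffs [7], which build on the knockoff filter [1], remove all assumptions on the response by assuming that the covariate distribution is known. In most observational studies it is not.

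Fan, Demirkaya, Li and Lv [10] began the theory for this situation with their RANK procedure for Gaussian graphical models. They proved asymptotic FDR control using data splitting, a consistent estimate of the precision matrix, and an assumed Lipschitz property of the FDR function. They also proved asymptotic power one in linear models, under conditions that allow $o\{(n/\log p)^{1/4}\}$ relevant features. They asked for guarantees without splitting and for power beyond linear models.

Later work on robustness takes three forms. The bound of [2] covers all statistics, but is small only when the covariate law is known very accurately. The results of [11, 12] permit in-sample estimation, but are asymptotic and concern particular statistics. Conditional knockoffs [16] are exact for an unknown Gaussian covariance when $n>2p$ or the graph is known. Power in additive models is studied in [9], and validity under a misspecified covariate law is listed as an open direction in [22].

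Without a model for the covariates, debiased p-values give asymptotic FDR control in linear models with $o\{\sqrt n/(\log p)^2\}$ relevant features [18]. A restriction of this kind is unavoidable for a single coefficient [6]; see [30] for general linear functionals.

This paper asks when FDR control and power are compatible if the covariance matrix is entirely unknown. Our contributions are threefold. First, we construct a procedure with finite-sample FDR control for every Gaussian design, response model and statistic, given only a bound on the number of relevant features or on the degree of the graph. Second, we prove a nonasymptotic power guarantee for general nonlinear models and arbitrary learners. It needs no smoothness or eigenvalue condition, and it permits a number of relevant features of order $n/\log p$. Third, we find the detection boundary for effects with a linear component, and show that neither valid p-values nor valid knockoff signs can reach it. To our knowledge, none of these results was previously available for $p>n$.

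Several ingredients are borrowed. Rotation tests are classical [21], and conditioning on sufficient statistics of the covariates follows [16]. Tests of a candidate support under unknown covariance appear in [29], and confidence sets of models in [13]. The passage from tests of sets to bounds on false discoveries is due to [14, 15]. Prediction loss is used as a randomization statistic in [26], and our importance measure is the one studied in [31]. The main new step is to control the power of the tests simultaneously over exponentially many wrong models, without estimating any conditional law of the covariates.

Section 2 introduces the procedure and proves FDR control. Section 3 analyzes power, and Section 4 gives the lower bounds. Section 5 discusses limitations. All proofs are in the Appendix.

## 2 FDR control with unknown covariance

Let $(\mathbf x_i,Y_i)_{i=1}^n$ be i.i.d. copies of $(\mathbf x,Y)$, where $\mathbf x=(X_1,\dots,X_p)^T\sim N(\mathbf 0,\Sigma)$ and $p\ge2$. Write $\mathbf X$ for the design matrix, $\mathbf X_A$ for its columns in a set $A$, and $\mathbf y$ for the response vector. The set $S$ of relevant features is the smallest set such that $Y$ is independent of $\mathbf x$ given $\mathbf x_S$. For nonsingular $\Sigma$ this agrees with the definition in [7]. For a selected set $\widehat S$, define
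$$\mathrm{FDP}=\frac{|\widehat S\setminus S|}{|\widehat S|\vee1},\qquad \mathrm{FDR}=\mathbb E(\mathrm{FDP}),\qquad \mathrm{Power}=\frac{\mathbb E|\widehat S\cap S|}{|S|}.$$

**Condition 1.** The matrix $\Sigma$ is positive definite, $|S|\le k$, and each row of $\Omega=\Sigma^{-1}$ has at most $d$ nonzero off-diagonal entries.

The user supplies the integers $k$ and $d$, and either may equal $p$. Taking $d=p$ leaves the covariance unrestricted. Taking $k=p$ leaves the response unrestricted, with a sparse graph whose edges are unknown.

### 2.1 Rotation tests

Let $\Psi(\mathbf X,\mathbf y)$ be any real statistic, with small values indicating a good fit. Take disjoint sets $B$ and $H$. Draw $\mathbf O$ from the Haar measure on the group of orthogonal $n\times n$ matrices that fix every column of $\mathbf X_H$. Let $\mathbf X'$ be $\mathbf X$ with $\mathbf X_B$ replaced by $\mathbf O\mathbf X_B$, and put
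$$\pi(B,H)=\mathbb P\{\Psi(\mathbf X',\mathbf y)\le\Psi(\mathbf X,\mathbf y)\mid\mathbf X,\mathbf y\}.\tag{1}$$
Computing this quantity requires no knowledge of $\Sigma$.

**Lemma 1.** *If $\mathbf X_B$ is independent of $(\mathbf X_{B^c},\mathbf y)$ given $\mathbf X_H$, then $\mathbb P\{\pi(B,H)\le u\}\le u$ for all $u\in[0,1]$.*

### 2.2 The QUORUM procedure

We do not know which set $H$ screens the noise features from the rest of the data. We therefore report a list only if no candidate $H$ can explain away more than a small part of it. Fix $\epsilon\in[0,1)$ and $\alpha\in(0,1/3)$.

- *Step 1.* Call a nonempty set $A$ *significant* if at least one of the following holds:
  - (i) $\pi(H^c,H)\le\alpha$ for every $H\subset A^c$ with $|H|\le k$;
  - (ii) $\pi(A,H)\le\alpha(2p)^{-|A|}$ for every $H\subset A^c$ with $|H|\le d|A|$.
- *Step 2.* Say that a set $R$ *has a quorum* if all of its subsets of size $\lfloor\epsilon|R|\rfloor+1$ are significant. The empty set has a quorum.
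- *Step 3.* Let $\widehat S$ be a largest set that has a quorum.

**Theorem 1.** *Under Condition 1, for all $n$, $p$ and $\Psi$, QUORUM satisfies $\mathbb P(\mathrm{FDP}>\epsilon)\le2\alpha$. In particular, $\mathrm{FDR}\le q$ whenever $\epsilon+2\alpha\le q$.*

No moments of $Y$ are required, and $\Psi$ may fit and tune a model on the whole sample.

## 3 Power analysis

### 3.1 Power in general nonlinear models

Let $f(\mathbf x)=\mathbb E(Y\mid\mathbf x)$ and $\|g\|^2=\mathbb E\,g(\mathbf x)^2$. The importance of a set $A$ is
$$\mathcal I(A)=\mathbb E\,\mathrm{var}\{f(\mathbf x)\mid\mathbf x_{A^c}\}.$$
This is the rise in the optimal mean squared prediction error when $A$ is withheld. It increases with $A$.

**Condition 2.** It holds that $|f|\le1$ and $\mathbb E[e^{t\{Y-f(\mathbf x)\}}\mid\mathbf x]\le e^{t^2/2}$ for all real $t$. The statistic is
$$\Psi(\mathbf X,\mathbf y)=\min_{g\in\mathcal F}\sum_{i=1}^n\{Y_i-g(\mathbf x_i)\}^2,$$
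where $\mathcal F$ is a fixed finite set of measurable functions with values in $[-1,1]$.

The first requirement holds for every response in $[-1,1]$, and hence for any response after a bounded transformation.

**Theorem 2.** *For each $\delta>0$ there is a constant $C_\delta$, depending only on $\delta$, with the following property. Assume Conditions 1–2. Let $J\subset S$ have size $s\ge1$, and put $m=\lfloor\epsilon s\rfloor+1$ and $h=\min\{k,(d+1)m\}$. Suppose that every $A\subset J$ of size $m$ satisfies*
$$\mathcal I(A)\ge(1+\delta)\min_{g\in\mathcal F}\|g-f\|^2+C_\delta\,\frac{\log|\mathcal F|+h\log(p/\alpha)}{n}.\tag{2}$$
*Then $|\widehat S\cap S|\ge(1-\epsilon)s$ with probability at least $1-3\alpha$. In particular, if $J=S$ then $\mathrm{Power}\ge(1-\epsilon)(1-3\alpha)$.*

There are two natural choices of $\mathcal F$. It may consist of one predictor, trained by any algorithm on independent data. Then (2) asks this predictor to beat, by a margin, every predictor that ignores $A$. Alternatively, $\mathcal F$ may be a finite approximation of a function class. No data splitting is then used, and the terms involving $\mathcal F$ form the usual risk bound for least squares.

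In both cases, certifying the discoveries under unknown $\Sigma$ adds only a term of order $h\log(p/\alpha)/n$. When $k\asymp s$ and $\alpha=1/p$, this is at most of order $s(\log p)/n$, which a search for $s$ features already costs.

For example, take $f(\mathbf x)=\cos(s^{-1/2}\sum_{j\in S}X_j)$ with $s=|S|$, so that $Y$ is uncorrelated with every covariate. Let $\mathcal F$ contain the $\binom ps$ functions of this form. If the eigenvalues of $\Sigma$ lie in $[\kappa^{-1},\kappa]$, inequality (G2) in the Appendix gives $\mathcal I(A)\ge\kappa^{-2}\mathrm{var}(f)|A|/s$. Choose $\alpha=1/p$ and $\epsilon=\{k(\log p)/n\}^{1/2}$. The power then tends to one whenever $k\log p=o(n)$, even for dense $\Omega$.

### 3.2 Sharp power for effects with a linear component

When $k$ is much larger than $s$, the last term in (2) can be reduced for effects with a linear component. Let $1\le k<n$, $q\in(0,1)$, $\mathbf G=\mathbf X^T\mathbf X/n$, and
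$$\mu=k(\log p)/n.$$
For a $p\times p$ matrix $\mathbf E$, let $\|\mathbf E\|_{(k)}$ be the largest spectral norm of a submatrix with at most $2k$ rows and $2k$ columns. For a constant $C_1$, let $\mathbf M$ solve
$$\text{minimize }\max_j(\mathbf M\mathbf G\mathbf M^T)_{jj}\quad\text{subject to }\ \|\mathbf M\mathbf G-\mathbf I\|_{(k)}\le C_1\sqrt\mu.\tag{3}$$
Break ties by the Frobenius norm, and take $\mathbf M=\mathbf I$ if (3) is infeasible. Put $v^2=\max_j(\mathbf M\mathbf G\mathbf M^T)_{jj}$.

For $|H|\le k$, let $\mathbf b^H\in\mathbb R^p$ be the minimum-norm least squares fit supported on $H$, with residual $\mathbf r_H$. Define
$$\widetilde{\boldsymbol\beta}^H=\mathbf b^H+\frac1n\mathbf M\mathbf X^T\mathbf r_H,\qquad\sigma_H=\frac{\|\mathbf r_H\|_2}{\sqrt n},\qquad\tau_H=\frac{v\sigma_H}{\sqrt{n-k}}.$$
Let $\ell=\sum_{i=1}^pi^{-1}$ and $t_m=[2\log\{6p\ell/(qm)\}]^{1/2}$ for $1\le m\le p$. *Debiased QUORUM* proceeds as follows.

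- *Step 1.* Call $H$ *plausible* if $|H|\le k$ and $\|\widetilde{\boldsymbol\beta}^H-\mathbf b^H\|_\infty\le t_1\tau_H$.
- *Step 2.* Fix a plausible $H_0$. Let $R_m$ contain the $m$ features with the largest $|\widetilde\beta_j^{H_0}|$, with ties broken by index.
- *Step 3.* Return $R_m$ for the largest $m$ such that every plausible $H$ satisfies
$$\big|\{j\in R_m:|\widetilde\beta_j^H|\le t_m\tau_H\}\big|\le qm/3.\tag{4}$$

If there is no plausible model or no such $m$, return the empty set.

Program (3) modifies the debiasing program of [20], and spectral constraints are used for group inference in [23]. That the debiasing error can be large on only a few coordinates was exploited in [19]. Step 1 follows the idea of [5], except that in (4) a single model must account for many features at once.

To describe the power, let $\boldsymbol\theta=\Omega\,\mathbb E(\mathbf xY)$, $\eta=Y-\mathbf x^T\boldsymbol\theta$, $\sigma^2=\mathbb E\eta^2$ and $\omega=\max_j\Omega_{jj}$. In a linear model, $\boldsymbol\theta$ is the coefficient vector. For Lipschitz $f$, Stein's identity shows that $\theta_j$ is the average of $\partial f/\partial x_j$.

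**Condition 3.** For constants $\kappa\ge1$ and $\gamma<1$, the eigenvalues of $\Sigma$ lie in $[\kappa^{-1},\kappa]$, $0<\sigma<\infty$, $\mathbb E\eta^4\le\kappa\sigma^4$, and $k\le p^\gamma$. Moreover, $p\to\infty$ and $\mu\to0$.

**Theorem 3.** *(a) Debiased QUORUM has $\mathrm{FDR}\le q$ for all $n>k$, $p$ and $C_1$ in each of the following cases:*

- *Condition 1 holds with $d=p$.*
- *The design is arbitrary, and $\mathbf y=\mathbf X\boldsymbol\beta+\mathbf e$, where $S=\mathrm{supp}(\boldsymbol\beta)$ has size at most $k$ and $\mathbf e$ has i.i.d. centered Gaussian entries independent of $\mathbf X$.*

*(b) Assume Conditions 1 and 3, fix $q$ and $\delta>0$, and let $C_1$ be a large enough constant depending on $\kappa$. Let $J$ be a set of $s\ge1$ features with $|\theta_j|\ge\rho\sigma$. If*
$$\rho\ge(1+\delta)\sqrt{2\omega n^{-1}\log(p/s)}\qquad\text{and}\qquad\rho\sqrt s/\mu\to\infty,\tag{5}$$
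*then $\mathbb E|\widehat S\cap J|/s\to1$.*

Part (a) is an exact double robustness property: the model for the covariates or the model for the response may be wrong. A related symmetry for single tests is studied in [24]. In part (b), the procedure does not know $s$ or $\rho$, and the relevant features outside $J$ may be arbitrarily weak.

## 4 Limits of FDR control with unknown covariance

For $|J|=s$ and $\rho>0$, let $P_J$ be the law of a sample with
$$\mathbf x\sim N(\mathbf 0,\mathbf I),\qquad Y=\rho\sum_{j\in J}X_j+e,$$
where $e\sim N(0,1)$ is independent of $\mathbf x$. Let $\mathcal L_k$ be the class of Gaussian linear models that satisfy Condition 1 with $d=2k$ and have $\|\Sigma-\mathbf I\|_2\le\sqrt\mu/2$. The lower bounds require validity only on this small class.

**Theorem 4.** *Let $1\le s\le k\le\min\{p^\gamma,n/\log p\}$ with $\gamma\in(0,1/2)$, and let $p\to\infty$. There is a constant $c>0$, depending only on $\gamma$, such that the following hold. In (a) and (b), $\widehat S$ is any procedure with $\sup_{\mathcal L_k}\mathrm{FDR}\le q+o(1)$.*

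*(a) If $\rho\le(1-\delta)\sqrt{2n^{-1}\log(p/s)}$ for a fixed $\delta\in(0,1)$, then the power under $P_J$, averaged over $J$, is at most $q+o(1)$.*

*(b) If $\rho\sqrt s\le c\mu$, then $P_J(\widehat S\ne\emptyset)\le q+o(1)$ for every $J$.*

*(c) If $s\le k/2$ and $\rho\le c\mu$, then for every $j\in J$, any test of the hypothesis $j\notin S$ with level $u$ on $\mathcal L_k$ has power at most $u+o(1)$ under $P_J$.*

Part (c) is essentially the bound of [6], whose construction we adapt. Power $q$ is trivial, since it is obtained by selecting all features with probability $q$.

Theorems 3 and 4 together give the boundary stated in the abstract. In particular, ignorance of $\Sigma$ costs nothing under $P_J$, even in the leading constant, when
$$k^2\log p=o(ns).$$
It makes the rate strictly worse when $k^2(\log p)/(ns)\to\infty$. The identity estimates $\Omega$ on $\mathcal L_k$ with spectral error at most $\sqrt\mu$, so a consistent precision matrix estimate does not by itself remove this cost.

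Parts (b) and (c) separate FDR control from individual testing. A valid p-value needs *each* effect to exceed $\mu$ in order, whereas FDR control needs this only of their Euclidean norm. Consider the regime of part (c). The procedures of [3, 4] select only p-values at most $q$, so with valid p-values their power is at most $q+o(1)$. A knockoff filter selects only features with a positive statistic $W_j$. If its null signs satisfy $\mathbb P(W_j>0)\le1/2+o(1)$ uniformly on $\mathcal L_k$, its power is at most $1/2+o(1)$.

For instance, let $p=n^2$, $k\asymp n^{3/4}$ and $s\asymp n^{3/5}$. These methods need effects of order $n^{-1/4}\log n$, while debiased QUORUM succeeds at order $\{(\log n)/n\}^{1/2}$.

Theorem 4 also shows that Theorem 2 is of the right order in two regimes. Replacing $Y$ by its sign leaves the relevant sets unchanged, so the lower bounds persist for binary responses. Bessel's inequality then gives $\mathcal I(A)\ge|A|\rho^2/\{2(1+s\rho^2)\}$ for $A\subset J$. Fix $\epsilon>0$, let $s\log p=o(n)$, and let $\mathcal F$ contain the $\binom ps$ regression functions. If $k\asymp s$, Theorem 2 applies when $n\rho^2$ is a large multiple of $\log p$, which matches (a). If $k=\lfloor n/\log p\rfloor$, part (b) gives failure at importances bounded away from zero.

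## 5 Discussions

For Gaussian covariates, exact FDR control and high power in nonlinear models do not require learning the covariate distribution. A bound on the number of relevant features suffices, up to the order $n/\log p$. Some assumption of this kind is necessary by Theorem 4, and conditional independence is untestable for unrestricted continuous distributions [25].

Our results concern statistical limits. Both procedures search over subsets and take exponential time in general. An exception is $\epsilon=0$ with bounded $d$ and test (ii) alone, which needs only $O(p^{d+1})$ rotation tests.

Two statistical questions also remain. The lower bounds assume $k\le p^\gamma$ with $\gamma<1/2$. For effects with no linear component and $k\gg s$, we do not know whether the term of order $\mu$ in (2) can be lowered to $\mu^2$.

## A Proofs of main results

Throughout, $c$ and $C$ denote positive constants that may change from line to line.

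### A.1 Proofs of Lemma 1 and Theorem 1

Under the hypothesis of Lemma 1, condition on $(\mathbf X_{B^c},\mathbf y)$. Then $\mathbf X_B=\mathbf X_H\Gamma+\Xi$, where $\Gamma$ is fixed and $\Xi$ has i.i.d. centered Gaussian rows. This law is invariant under every orthogonal matrix that fixes $\mathbf X_H$. Given also the orbit of $\mathbf X_B$ under this group, $\mathbf X_B$ therefore has the law of $\mathbf O\mathbf X_B$. Thus (1) is the conditional distribution function of $\Psi$ evaluated at its observed value, which proves Lemma 1.

The lemma applies to the pair $(S^c,S)$. For nonempty $A\subset S^c$, let $\partial A$ be the set of graph neighbors of $A$ outside $A$, so that $|\partial A|\le d|A|$. The response is independent of $\mathbf X_A$ given $\mathbf X_{A^c}$. By the Markov property, the lemma therefore applies to $(A,\partial A)$ as well.

Since $\sum_{A\ne\emptyset}(2p)^{-|A|}\le1$, with probability at least $1-2\alpha$ we have
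$$\pi(S^c,S)>\alpha\quad\text{and}\quad\pi(A,\partial A)>\alpha(2p)^{-|A|}\ \text{ for all nonempty }A\subset S^c.$$
On this event no subset of $S^c$ is significant. Any set $R$ with a quorum then contains at most $\lfloor\epsilon|R|\rfloor$ noise features. This proves Theorem 1. ∎

### A.2 Lemma 2 and its proof

We use two known Gaussian inequalities.

**(G1)** [8, Theorem 1]. Let $(Z_1,\dots,Z_n)$ be jointly Gaussian centered vectors with covariance matrix $\mathbf T\preceq r\,\mathrm{diag}(\mathbf T_{11},\dots,\mathbf T_{nn})$, where $\mathbf T_{ii}=\mathrm{cov}(Z_i)$. Then for nonnegative measurable $F_i$,
$$\mathbb E\prod_iF_i(Z_i)\le\prod_i\{\mathbb EF_i(Z_i)^r\}^{1/r}.$$

**(G2)** [17, Chapter 10]. If $U$ and $V$ are jointly Gaussian vectors with largest canonical correlation $r$, then $\mathrm{var}[\mathbb E\{F(U)\mid V\}]\le r^2\,\mathrm{var}\{F(U)\}$ for square integrable $F(U)$.

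**Lemma 2.** *For each $\delta>0$ there are constants $c,C$, depending only on $\delta$, such that the following holds under Conditions 1–2. If $B$ and $H$ are disjoint, $|H|\le cn$, and $\mathcal I(B)\ge(1+\delta)\min_{g\in\mathcal F}\|g-f\|^2$, then*
$$\mathbb E\,\pi(B,H)\le C|\mathcal F|\,e^{-cn\mathcal I(B)}.$$

*Proof.* Let $\lambda\in(0,1/8]$ be a small constant, to be chosen depending on $\delta$, and assume $|H|\le\lambda n/8$. Let $\mathcal E=\{\max_i|O_{ii}|\le\lambda\}$.

We first bound $\mathbb P(\mathcal E^c)$. Let $\mathbf P$ be the projection onto the column space of $\mathbf X_H$, so that $O_{ii}=P_{ii}+\{\mathbf O(\mathbf I-\mathbf P)\}_{ii}$. This column space is a uniformly distributed subspace. Hence $P_{ii}$ has the law of $\sum_{l\le|H|}z_l^2/\sum_{l\le n}z_l^2$ for independent standard normal $z_l$. Chi-square tail bounds give $\mathbb P(P_{ii}>\lambda/2)\le2e^{-cn}$.

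For the other term, recall from [27] that if $\mathbf u$ is uniform on the unit sphere of $\mathbb R^N$ and $\|\mathbf a\|_2\le1$, then
$$\mathbb P(|\mathbf a^T\mathbf u|>t)\le2e^{-Nt^2/2}.\tag{A.1}$$
Apply this with $N=n-|H|$ and $t=\lambda/2$. A union bound over $i$ and the inequality $\mathcal I(B)\le1$ give
$$\mathbb P(\mathcal E^c)\le Ce^{-cn}\le Ce^{-cn\mathcal I(B)},\tag{A.2}$$
with constants depending on $\lambda$.

In the rest of the proof, $C$ is an absolute constant. We repeatedly use the elementary bound
$$\mathbb Ee^{tV}\le\exp\{(t+Ct^2)\mathbb EV\}\qquad\text{for }0\le V\le4,\ |t|\le1.\tag{A.3}$$

Let $g_*$ minimize $\|g-f\|$ over $\mathcal F$, and fix $g\in\mathcal F$. With $\mathbf x_i'$ the rows of $\mathbf X'$, put
$$e_i=Y_i-f(\mathbf x_i),\qquad u_i=g_*(\mathbf x_i)-f(\mathbf x_i),\qquad w_i=g(\mathbf x_i')-f(\mathbf x_i).$$
The loss of $g_*$ on the original data minus the loss of $g$ on the rotated data is
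$$D_g=\sum_i\{u_i^2-w_i^2+2e_i(w_i-u_i)\}.$$
Let $\lambda_\pm=\lambda\pm4\lambda^2$. Given $(\mathbf X,\mathbf O)$, the $e_i$ are independent and sub-Gaussian, so
$$\mathbb E(e^{\lambda D_g}\mid\mathbf X,\mathbf O)\le\exp\Big(\lambda_+\sum_iu_i^2-\lambda_-\sum_iw_i^2\Big).$$
By the Markov and Cauchy–Schwarz inequalities,
$$\mathbb P(D_g\ge0,\mathcal E)^2\le\mathbb E\big(e^{2\lambda_+\sum_iu_i^2}\big)\ \mathbb E\big(1_{\mathcal E}\,e^{-2\lambda_-\sum_iw_i^2}\big).\tag{A.4}$$
By (A.3), the first factor is at most $\exp\{2n(\lambda+C\lambda^2)\|g_*-f\|^2\}$.

The second factor needs more care, because the rotation makes the $w_i$ dependent. Write $\mathbf x_{i,B}=\Gamma^T\mathbf x_{i,H}+\mathbf L\xi_i$, and write the coordinates outside $B\cup H$ as a linear function of $(\mathbf x_{i,H},\xi_i,\zeta_i)$. Here the $\xi_i$ and $\zeta_i$ are independent standard Gaussian vectors, independent of $(\mathbf X_H,\mathbf O)$. Since $\mathbf O$ fixes $\mathbf X_H$,
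$$\mathbf x_{i,B}'=\Gamma^T\mathbf x_{i,H}+\mathbf L\xi_i',\qquad\xi_i'=\sum_lO_{il}\xi_l.$$

Condition on a value of $(\mathbf X_H,\mathbf O)$ in $\mathcal E$. Then $w_i$ is a function of $Z_i=(\xi_i,\xi_i',\zeta_i)$. Because $\mathbf O$ is orthogonal, the joint covariance of $(Z_1,\dots,Z_n)$ has eigenvalues in $\{0,1,2\}$. The covariance of each $Z_i$ has eigenvalues at least $1-|O_{ii}|\ge1/2$. Thus (G1) applies with $r=4$, and together with (A.3) it yields
$$\mathbb E\big(e^{-2\lambda_-\sum_iw_i^2}\mid\mathbf X_H,\mathbf O\big)\le\exp\Big\{-2(\lambda-C\lambda^2)\sum_i\mathbb E(w_i^2\mid\mathbf X_H,\mathbf O)\Big\}.\tag{A.5}$$

Now fix $i$ and condition also on $\mathbf x_{i,B^c}$. Then $\xi_i$ is Gaussian with covariance at most $\mathbf I$, and $\xi_i'$ equals $O_{ii}\xi_i$ plus an independent $N(\mathbf 0,(1-O_{ii}^2)\mathbf I)$ vector. Their canonical correlations are therefore at most $|O_{ii}|\le\lambda$. Under this conditioning, $f(\mathbf x_i)$ is a function of $\xi_i$ and $g(\mathbf x_i')$ is a function of $\xi_i'$. By (G2), the conditional mean of $w_i^2$ is at least $(1-\lambda^2)\mathrm{var}\{f(\mathbf x_i)\mid\mathbf x_{i,B^c}\}$. Consequently,
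$$\mathbb E(w_i^2\mid\mathbf X_H,\mathbf O)\ge(1-\lambda^2)\varphi_i,\qquad\varphi_i=\mathbb E\big[\mathrm{var}\{f(\mathbf x_i)\mid\mathbf x_{i,B^c}\}\mid\mathbf x_{i,H}\big].$$
The $\varphi_i$ are i.i.d., lie in $[0,1]$, and have mean $\mathcal I(B)$. For small $\lambda$, (A.5) and (A.3) bound the second factor of (A.4) by $\exp\{-2n(\lambda-C\lambda^2)\mathcal I(B)\}$.

Combining the two factors and using the hypothesis on $\mathcal I(B)$,
$$\mathbb P(D_g\ge0,\mathcal E)\le\exp\Big[-n\lambda\,\mathcal I(B)\Big\{1-C\lambda-\frac{1+C\lambda}{1+\delta}\Big\}\Big].$$
Choose $\lambda$ so small that the term in braces is positive. The event $\Psi(\mathbf X',\mathbf y)\le\Psi(\mathbf X,\mathbf y)$ implies $D_g\ge0$ for some $g\in\mathcal F$. A union bound and (A.2) complete the proof. ∎

### A.3 Proof of Theorem 2

Let $\iota$ be the minimum of $\mathcal I(A)$ over $A\subset J$ of size $m$. Since $\iota\le1$, inequality (2) with large $C_\delta$ gives $h\le cn$, where $c$ is the constant of Lemma 2.

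If $h=k$, consider all pairs $(H^c,H)$ used in test (i) for these sets $A$. Otherwise, consider all pairs $(A,H)$ used in test (ii). In either case there are at most $(2p)^h$ pairs $(B,H)$. Each has $|H|\le h$ and is tested at level at least $\alpha(2p)^{-h}$. Each also has $\mathcal I(B)\ge\iota$, because $B$ contains one of the sets $A$.

By Lemma 2 and Markov's inequality, the probability that one of these p-values exceeds its level is at most
$$C\alpha^{-1}(2p)^{2h}|\mathcal F|\,e^{-cn\iota}.$$
For large $C_\delta$, (2) makes this at most $\alpha$. Outside this event $J$ has a quorum, so $|\widehat S|\ge s$. By Theorem 1, outside a further event of probability at most $2\alpha$, we have $|\widehat S\cap S|\ge(1-\epsilon)|\widehat S|$. ∎

### A.4 Lemma 3 and its proof

**Lemma 3.** *In either case of Theorem 3(a), for all $j$ and $t>0$,*
$$\mathbb P\big(|\widetilde\beta_j^S-b_j^S|>t\tau_S\big)\le2e^{-t^2/2}.$$

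*Proof.* Let $\mathbf w_j$ be the $j$th column of $\mathbf X\mathbf M^T$. Then $\widetilde\beta_j^S-b_j^S=\mathbf w_j^T\mathbf r_S/n$ and $\|\mathbf w_j\|_2\le v\sqrt n$. The event in question thus implies
$$|\mathbf w_j^T\mathbf r_S|>t(n-k)^{-1/2}\|\mathbf w_j\|_2\|\mathbf r_S\|_2.$$
This is impossible if $\mathbf r_S=\mathbf 0$. Let $\mathcal V$ be the orthogonal complement of the columns of $\mathbf X_S$, which has dimension at least $n-k$.

In the linear model, the direction of $\mathbf r_S$ given $\mathbf X$ is uniform in $\mathcal V$, so (A.1) applies.

Under Condition 1, let $\mathbf O$ be a Haar rotation fixing $\mathbf X_S$. As in Section A.1, $(\mathbf O\mathbf X,\mathbf y)$ has the same law as $(\mathbf X,\mathbf y)$. The rotation preserves $\mathbf G$, and hence $\mathbf M$ and $\|\mathbf w_j\|_2$. It also preserves $\mathbf r_S$, and it changes $\mathbf w_j^T\mathbf r_S$ into $\mathbf w_j^T\mathbf O^T\mathbf r_S$. Given the data, the direction of $\mathbf O^T\mathbf r_S$ is uniform in $\mathcal V$, so (A.1) applies again. ∎

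### A.5 Proof of Theorem 3

*Part (a).* By Lemma 3, $S$ fails to be plausible with probability at most $2pe^{-t_1^2/2}=q/(3\ell)$.

For $j\notin S$, let $m_j$ be the smallest $m\le p$ with $|\widetilde\beta_j^S|>t_m\tau_S$, and let $m_j=\infty$ if there is none. Since $b_j^S=0$, Lemma 3 gives $\mathbb P(m_j\le m)\le qm/(3p\ell)$. Summation by parts, as in [4], yields
$$\mathbb E\frac1{m_j}=\sum_{m=1}^{p-1}\frac{\mathbb P(m_j\le m)}{m(m+1)}+\frac{\mathbb P(m_j\le p)}p\le\frac q{3p}.$$
Suppose $S$ is plausible and $|\widehat S|=m\ge1$. By (4) with $H=S$, all but at most $qm/3$ of the selected noise features have $m_j\le m$. Hence
$$\mathrm{FDP}\le1\{S\text{ is not plausible}\}+\frac q3+\sum_{j\notin S}\frac1{m_j}.$$
Taking expectations proves (a).

*Part (b).* The vector $\mathbf x_{S^c}-\mathbb E(\mathbf x_{S^c}\mid\mathbf x_S)$ is centered and independent of $(\mathbf x_S,Y)$. Hence $\boldsymbol\theta$ is supported on $S$, so $J\subset S$ and $s\le k$.

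With probability tending to one,
$$\|\mathbf G-\Sigma\|_{(k)}+\|\Omega\mathbf G-\mathbf I\|_{(k)}+\|\Omega\mathbf G\Omega-\Omega\|_{(k)}\le C\sqrt\mu.\tag{A.6}$$
Indeed, each bilinear form of these matrices in fixed unit vectors is an average of $n$ centered variables with subexponential norm at most $C$. Bernstein's inequality and a union bound over $1/4$-nets of the pairs of $2k$-sparse unit vectors, of total size at most $(9p)^{4k}$, give (A.6); see [28, Chapters 2 and 4].

We work on this event and on the event that $S$ is plausible, whose probability also tends to one. For large $C_1$, the matrix $\Omega$ is feasible in (3). Thus $v^2\le\omega+o(1)$, and $\mathbf E=\mathbf M\mathbf G-\mathbf I$ satisfies $\|\mathbf E\|_{(k)}\le C_1\sqrt\mu$.

We first show that all plausible models nearly agree. Let $H$ be plausible and put $\Delta=\mathbf b^S-\mathbf b^H$. Since $\mathbf r_H-\mathbf r_S=\mathbf X\Delta$,
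$$\widetilde{\boldsymbol\beta}^H-\widetilde{\boldsymbol\beta}^S=\mathbf E\Delta,\qquad\Delta=(\widetilde{\boldsymbol\beta}^H-\mathbf b^H)-(\widetilde{\boldsymbol\beta}^S-\mathbf b^S)-\mathbf E\Delta.$$
Restrict the second identity to $S\cup H$. Plausibility and $t_1^2=O(\log p)$ give
$$\|\Delta\|_2\le C\sqrt\mu\,(\sigma_H+\sigma_S+\|\Delta\|_2).$$
Also, $|\sigma_H-\sigma_S|\le C\|\Delta\|_2$ by (A.6). Since $\mu\to0$, it follows that $\|\Delta\|_2\le C\sqrt\mu\,\sigma_S$. Uniformly over plausible $H$, therefore,
$$\sigma_H=\{1+o(1)\}\sigma_S,\qquad\max_{|A|\le k}\|(\widetilde{\boldsymbol\beta}^H-\widetilde{\boldsymbol\beta}^S)_A\|_2\le C\mu\sigma_S.\tag{A.7}$$

Next consider the true model. Let $\boldsymbol\eta=\mathbf y-\mathbf X\boldsymbol\theta$ and $\mathbf z=\mathbf X_S^T\boldsymbol\eta/n$, so that $(\mathbf b^S-\boldsymbol\theta)_S=\mathbf G_{SS}^{-1}\mathbf z$. The vector $\mathbf z$ is centered, and the fourth moment bound gives $\mathbb E(\mathbf a^T\mathbf z)^2\le C\sigma^2\|\mathbf a\|_2^2/n$ for fixed $\mathbf a$. Hence
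$$\|\mathbf z\|_2^2=O_P(\sigma^2k/n),\qquad\|(\Sigma_{SS}^{-1}\mathbf z)_J\|_2^2=O_P(\sigma^2s/n).$$
By (A.6), $\|\mathbf G_{SS}^{-1}-\Sigma_{SS}^{-1}\|_2\le C\sqrt\mu$. Consequently,
$$\|(\mathbf b^S-\boldsymbol\theta)_J\|_2^2=O_P\{\sigma^2(s/n+\mu^2)\},$$
$$\sigma_S^2=\|\boldsymbol\eta\|_2^2/n-\mathbf z^T\mathbf G_{SS}^{-1}\mathbf z=\sigma^2\{1+o_P(1)\}.$$
Integrating the tail bound of Lemma 3 gives $\|(\widetilde{\boldsymbol\beta}^S-\mathbf b^S)_J\|_2^2=O_P(s\tau_S^2)=O_P(\sigma^2s/n)$. Together with (A.7) and (5), these bounds imply
$$\|(\widetilde{\boldsymbol\beta}^{H_0}-\boldsymbol\theta)_J\|_2^2=O_P\{\sigma^2(s/n+\mu^2)\}=o_P(s\rho^2\sigma^2).\tag{A.8}$$

Finally, define $\delta_0>0$ by $1-3\delta_0=(1+\delta)^{-1}$, and let
$$R=\{j:|\widetilde\beta_j^{H_0}|\ge(1-\delta_0)\rho\sigma\},\qquad m=|R|.$$
By (A.8), $|J\setminus R|=o_P(s)$. With probability tending to one, we thus have $m\ge s/2$ and $R=R_m$. Since $s\le p^\gamma$, this gives $t_m^2\le\{2+o(1)\}\log(p/s)$. By (5) and (A.7), with probability tending to one,
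$$t_m\tau_H\le(1-2\delta_0)\rho\sigma\quad\text{for all plausible }H.$$

Let $N_H$ be the count in (4). Each feature in this count satisfies $|\widetilde\beta_j^H-\widetilde\beta_j^{H_0}|\ge\delta_0\rho\sigma$. Apply (A.7), for both $H$ and $H_0$, to $\min(N_H,k)$ of these features. This gives
$$\min(N_H,k)\le C\mu^2/\rho^2=o(s).$$
Since $s\le k$, we conclude that $N_H=o(s)$ uniformly in $H$, so (4) holds for $R_m$. The sets $R_m$ are nested, and hence $\widehat S\supset R$ with probability tending to one. This proves (b). ∎

### A.6 Proof of Theorem 4

Any auxiliary randomization is treated as part of the data.

*Part (a).* Let $\Lambda=\log(p/s)$, which tends to infinity. Put $R=\widehat S$ if $|\widehat S|\le se^{\delta\Lambda/2}$, and $R=\emptyset$ otherwise. When $R\ne\widehat S$, the FDP under $P_J$ is at least $1-e^{-\delta\Lambda/2}$. Hence $P_J(R\ne\widehat S)\le q+o(1)$.

For $j\in J$, let $L=dP_J/dP_{J\setminus\{j\}}$. Under $P_J$,
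$$\log L=\rho\mathbf X_j^T\mathbf e+\rho^2\|\mathbf X_j\|_2^2/2\le(1-\delta)^2\Lambda\{1+o_P(1)\}+O_P(\sqrt\Lambda).$$
Therefore, uniformly in $J$ and $j$,
$$P_J(j\in R)\le e^{(1-\delta)\Lambda}P_{J\setminus\{j\}}(j\in R)+o(1).$$
Average over uniform $J$ and $j\in J$. Given $J\setminus\{j\}$, the index $j$ is uniform on $p-s+1$ features. The average is thus at most
$$e^{(1-\delta)\Lambda}\,\frac{se^{\delta\Lambda/2}}{p-s+1}+o(1)=o(1).$$
Adding the probability of $R\ne\widehat S$ proves (a).

*Parts (b) and (c).* Take $A=J$ for (b) and $A=\{j\}$ for (c). We construct laws under which all of $A$ is noise and whose mixture is close to $P_J$. Put
$$c_1=\tfrac12-\gamma,\qquad c=\frac{c_1}8,\qquad h=k-s+|A|,\qquad a^2=\frac{c_1h\log p}{4n},\qquad b=\frac{\rho\sqrt{|A|}\,(1-a^2)}a.$$
In both cases $k/2\le h\le k$ and $\rho\sqrt{|A|}\le a^2$. Hence $b\le a$ and $a^2\le\mu/8\le1/8$.

For $K\subset J^c$ of size $h$, let
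$$U=|A|^{-1/2}\sum_{l\in A}X_l,\qquad V=h^{-1/2}\sum_{l\in K}X_l.$$
Under $P_J$, the vector $(\mathbf x,e)$ is standard Gaussian. Define $Q_K$ by changing only two covariances, to $\mathrm{cov}(U,V)=a$ and $\mathrm{cov}(e,V)=b$. The components of $\mathbf x$ orthogonal to $U$ and $V$ remain independent of $(U,V,e)$, and still $Y=\rho\sum_{l\in J}X_l+e$.

Under $Q_K$ we have $\mathbb E(e\mid\mathbf x)=b(V-aU)/(1-a^2)$, and so
$$\mathbb E(Y\mid\mathbf x)=\rho\sum_{l\in J\setminus A}X_l+\frac{\rho\sqrt{|A|}}a\,V.$$
Thus $Q_K$ is a Gaussian linear model with relevant set $(J\setminus A)\cup K$, of size $k$. Moreover, $\|\Sigma-\mathbf I\|_2=a$, and $\Sigma$ differs from $\mathbf I$ only within the block $A\cup K$. Hence $Q_K\in\mathcal L_k$.

Let $L_K=dQ_K/dP_J$. For covariance matrices $\mathbf 0\prec\Sigma_1,\Sigma_2\prec2\mathbf I$, Gaussian integration shows that the likelihood ratios of $N(\mathbf 0,\Sigma_1)$ and $N(\mathbf 0,\Sigma_2)$ with respect to $N(\mathbf 0,\mathbf I)$ have inner product $\det\{\mathbf I-(\Sigma_1-\mathbf I)(\Sigma_2-\mathbf I)\}^{-1/2}$. Applied to $(\mathbf x,e)$, this gives
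$$\mathbb E_{P_J}(L_KL_{K'})=\Big\{1-(a^2+b^2)\frac{|K\cap K'|}h\Big\}^{-n}\le p^{c_1|K\cap K'|}.$$

Let $K$ and $K'$ be independent and uniform, and put $p'=p-s$. Any $i$ given elements lie in $K'$ with probability at most $(h/p')^i$. Expanding $(1+p^{c_1})^{|K\cap K'|}$ over subsets of $K$ therefore gives
$$\mathbb E\,p^{c_1|K\cap K'|}\le(1+hp^{c_1}/p')^h\le\exp(k^2p^{c_1}/p')=1+o(1).\tag{A.9}$$
The uniform mixture $Q$ of the laws $Q_K$ thus has chi-square divergence $o(1)$ from $P_J$. Their total variation distance tends to zero, which proves (c).

For (b), it remains to show that a procedure cannot lower its FDP by finding the set $K$. For $l\in J^c$, let $\overline L_l$ be the average of $L_K$ over the sets $K$ that contain $l$. Repeating (A.9) for the other $h-1$ elements gives $\mathbb E_{P_J}\overline L_l^{\,2}\le p^{c_1}\{1+o(1)\}$. Under the joint law of $K$ and the data,
$$\mathbb E\frac{|\widehat S\cap K|}{|\widehat S|\vee1}=\frac h{p'}\,\mathbb E_{P_J}\frac{\sum_{l\in\widehat S\setminus J}\overline L_l}{|\widehat S|\vee1}\le\frac h{p'}\Big(\sum_{l\in J^c}\mathbb E_{P_J}\overline L_l^{\,2}\Big)^{1/2}=O(p^{-c_1/2}).$$
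In case (b) the relevant set under $Q_K$ is $K$. The average FDR over the laws $Q_K$ therefore equals $Q(\widehat S\ne\emptyset)-o(1)$, and by assumption it is at most $q+o(1)$. The total variation bound transfers this inequality to $P_J$, which completes the proof. ∎
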